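\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A colloid in a nematic liquid crystal]{Global weak solutions for a colloid in a nematic liquid crystal by a single Galerkin limit}
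\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng, Roy and Zarnescu proved that the co-rotational Beris--Edwards system, coupled to a rigid particle in a bounded three dimensional container, has global weak solutions. We give a shorter proof of their theorem. Three successive limits are replaced by the limit of one sequence of ordinary differential equations. The approximate particle is exactly rigid, and the penalization parameter is the square root of the largest Galerkin eigenvalue. The same construction gives the solution after a collision with the wall.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded $C^2$ domain. A rigid particle of unit density initially occupies a set $\cS_0\subsetneq\overline\Om$, the closure of a $C^2$ domain, with centre of mass at the origin. At time $t$ the particle and the liquid crystal occupy
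\[
\cS(t)=X_t(\cS_0),\qquad \cF(t)=\Om\setminus\cS(t),\qquad\text{where } X_t(y)=h(t)+\mathbb O(t)y,\quad \mathbb O(t)\in SO(3).
\]
The liquid crystal has velocity $u$, pressure $p$ and order parameter $Q$. The latter takes values in the space $M$ of symmetric traceless $3\times3$ matrices. Write $D(v)$ and $\Sigma(v)$ for the symmetric and skew parts of $\na v$, and set
\begin{gather*}
B(v,Q)=(v\cdot\na)Q-\Sigma(v)Q+Q\Sigma(v),\qquad (\na Q\odot\na Q)_{ij}=\pa_iQ:\pa_jQ,\\
f_b(Q)=\frac a2|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4,\qquad
f_b'(Q)=aQ-b\Big(Q^2-\frac{|Q|^2}3\mathbb I_3\Big)+c|Q|^2Q .
\end{gather*}
The co-rotational Beris--Edwards equations in $\cF(t)$ are
\begin{gather}
\pa_tQ+B(u,Q)=\Gamma H,\qquad H=\Delta Q-f_b'(Q),\label{sys:first}\\
\pa_tu+(u\cdot\na)u=\dv\mathbb S,\qquad \dv u=0,\qquad
\mathbb S=\mu D(u)-p\mathbb I_3-\na Q\odot\na Q+QH-HQ .
\end{gather}
Here $a,b\in\R$ and $c,\Gamma,\mu>0$, with $\mu$ normalized as in the weak formulation of \cite{GRZ}. If $\omega$ is the angular velocity of the particle, $\mathbb J$ its inertia tensor and $\nu$ the outer normal to $\cF(t)$, then
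\begin{equation}
|\cS_0|h''=-\int_{\pa\cS(t)}\mathbb S\nu,\qquad (\mathbb J\omega)'=-\int_{\pa\cS(t)}(x-h)\times\mathbb S\nu .
\end{equation}
The boundary and initial conditions are
\begin{gather}
u=h'+\omega\times(x-h)\ \text{ on }\pa\cS(t),\qquad u=0\ \text{ on }\pa\Om,\qquad Q=0\ \text{ on }\pa\cF(t),\\
u(0)=u_0,\qquad Q(0)=Q_0,\qquad X_0=\mathrm{id},\label{sys:last}
\end{gather}
where $u$ is continued into the particle by the rigid velocity.

Without the particle, weak solutions were constructed in \cite{PZ} in the whole space and in \cite{ADL,GR} in bounded domains. For rigid bodies in a Newtonian fluid, solutions that continue through collisions are due to San Mart\'{\i}n, Starovoitov and Tucsnak \cite{SST} in two dimensions and to Feireisl \cite{F} in three. Global existence for \eqref{sys:first}--\eqref{sys:last} is the theorem of Geng, Roy and Zarnescu \cite{GRZ}. Their proof removes in turn a Galerkin truncation, a penalization and a sixth order viscosity. It uses DiPerna--Lions theory, the velocity compactness argument of \cite{SST}, a continuation argument up to the collision, and a fixed-domain existence theorem after it. Strong solutions of related models were later obtained in \cite{BBHR,BHR}. Brandt and Nguyen \cite{BN} recently constructed weak solutions for an Ericksen--Leslie fluid with a rigid body. They too remove a Galerkin truncation, a penalization and an artificial viscosity.

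The purpose of this paper is to prove the theorem of \cite{GRZ} with one limit and without those tools. What stands in the way of merging the Galerkin and penalization limits is the elastic force on the particle. To write it in terms of $\na Q\odot\na Q$, one tests the equation for $H$ with $(v\cdot\na)Q$, which is not in the Galerkin space. The resulting error carries the large penalization parameter. Our main observation is that if this parameter is $\sqrt{\lambda_n}$, where $\lambda_n$ is the last Dirichlet eigenvalue retained, then the residual is bounded in $L^2$. Since it is orthogonal to the first $n$ eigenfunctions, it tends weakly to zero, and this is enough. We also choose a velocity basis that already contains enough test fields for every position of the particle, so that test fields never have to be projected.

Several ingredients come from earlier work. The penalization of $Q$ is that of \cite{GRZ}, the projected molecular field is used in \cite{ADL,GR}, and the large viscosity in the solid goes back to \cite{HS,SST}. Moving the solid by the rigid projection of the velocity is taken from Bost, Cottet and Maitre \cite{BCM}; see also \cite{GH}. As in \cite{F,GRZ}, the particle sticks to the wall on contact, and as in \cite{BN} the remaining fluid region is treated as an arbitrary open set.

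Section \ref{sec2} recalls the notion of weak solution and states the theorem. Section \ref{sec3} contains the approximation and its limit. In Section \ref{sec4} we continue past the collision and check the remaining requirements of the definition. These include $H^2$ regularity in the cusped fluid region and the admissibility of $H^1$ test fields, which are not worked out in \cite{GRZ}. Two lemmas on function spaces, independent of the evolution problem, are proved in the Appendix.

\section{Weak solutions: notations and the main result}\label{sec2}

Functions are extended by zero to $\R^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3)$, and $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. For a bounded open set $G$, let $\cD(G)$ be the space of divergence free fields in $C_c^\infty(G;\R^3)$. Its closures in $L^2$ and $H^1$ are $H(G)$ and $V(G)$. On $V(G)$ we have $\|\na v\|^2=2\|D(v)\|^2$. A \emph{rigid field} is a field $\ell+\omega\times x$. If $D(v)=0$ in a connected open set, then $v$ equals a rigid field there.

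Let $\varphi(t)$ be the characteristic function of $\cS(t)$. We set
\begin{align*}
K(\varphi(t))&=\{v\in V(\Om): D(v)=0\text{ a.e. in }\cS(t)\},\\
K_0(\varphi(t))&=\text{the closure in $V(\Om)$ of }\{v\in V(\Om): D(v)=0\text{ a.e. near }\cS(t)\},
\end{align*}
where ``near'' means ``in some neighbourhood of''. Whenever $\cS(t)\subset\overline\Om$, with or without contact,
\begin{equation}\label{H10}
H^1_0(\cF(t))=\{q\in H^1(\R^3): q=0\text{ a.e. outside }\cF(t)\}.
\end{equation}
Indeed, this is standard for the $C^2$ open sets $\Om$ and $\R^3\setminus\cS(t)$. For their intersection, reduce to $q\ge0$ and take the minimum of two nonnegative approximating sequences, one for each set.

The momentum flux and the energy are
\[
\T=u\otimes u-\mu D(u)+\na Q\odot\na Q-QH+HQ,\qquad
E(u,Q)=\int\Big(\frac12|u|^2+\frac12|\na Q|^2+f_b(Q)\Big)dx .
\]
The terms containing $Q$ vanish outside $\cF(t)$. In this notation, \cite[Definition 2.1]{GRZ} reads as follows.

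\begin{defin}\label{def}
A weak solution of \eqref{sys:first}--\eqref{sys:last} on $[0,T]$ is a quadruple $(u,Q,H,\varphi)$, where $\varphi$ is a characteristic function and
\begin{gather*}
u\in L^\infty(0,T;H(\Om))\cap L^2(0,T;K(\varphi)),\qquad \varphi\in C^{0,1/p}([0,T];L^p(\Om))\quad(1\le p<\infty),\\
Q\in L^\infty(0,T;H^1_0(\cF(t);M))\cap L^2(0,T;H^2(\cF(t);M)),\qquad H\in L^2(0,T;L^2(\cF(t))),
\end{gather*}
with the following two properties.
\begin{enumerate}
\item For all
\begin{gather*}
\psi\in H^1(0,T;H^1(\Om;M))\cap L^2(0,T;H^1_0(\cF(t);M)),\qquad \xi\in L^2(0,T;H^1_0(\cF(t);M)),\\
\zeta\in H^1((0,T)\times\Om)\cap L^2(0,T;K_0(\varphi)),\qquad \eta\in C^1([0,T]\times\Om),
\end{gather*}
with $\psi(T)=0$, $\zeta(T)=0$ and $\eta(T)=0$,
\begin{align}
\int_0^T\big[-(Q,\pa_t\psi)+(B(u,Q)-\Gamma H,\psi)\big]dt&=(Q_0,\psi(0)),\label{ws:Q}\\
\int_0^T\big[(\na Q,\na\xi)+(f_b'(Q)+H,\xi)\big]dt&=0,\label{ws:H}\\
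\int_0^T\big[(u,\pa_t\zeta)+(\T,\na\zeta)\big]dt&=-(u_0,\zeta(0)),\label{ws:u}\\
\int_0^T(\varphi,\pa_t\eta+u\cdot\na\eta)\,dt&=-\int_{\cS_0}\eta(0)\,dx.\label{ws:phi}
\end{align}
\item For almost every $t\in(0,T)$,
\begin{equation}\label{energy}
E(u,Q)(t)+\mu\int_0^t\|D(u)\|^2ds+\Gamma\int_0^t\!\int_{\cF(s)}|H|^2dx\,ds\le E(u_0,Q_0).
\end{equation}
\end{enumerate}
\end{defin}

\begin{remark}\label{rem}
The function $\eta$ and its first derivatives are understood to be bounded. For $\zeta$ merely in $H^1$, the energy bounds do not make \eqref{ws:u} absolutely convergent, and its meaning is left implicit in \cite{GRZ}. We prove, for every $\zeta$ in the stated class, that the space integrals exist for a.e.\ $t$ and are integrable over each $(\eps,T)$, and that \eqref{ws:u} holds with $\int_0^T=\lim_{\eps\downarrow0}\int_\eps^T$. In particular it holds with Lebesgue integrals whenever these exist, for instance if $\na\zeta$ is bounded.
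\end{remark}

The result to be proved is \cite[Theorem 2.3]{GRZ}.

\begin{theorem}\label{main}
Let $\pa\Om$ and $\pa\cS_0$ be of class $C^2$. For all $T>0$, $u_0\in H(\Om)$ and $Q_0\in H^1_0(\cF(0);M)$, the system \eqref{sys:first}--\eqref{sys:last} has a weak solution on $[0,T]$ that satisfies \eqref{energy} for every $t\in[0,T]$.
\end{theorem}

\section{Approximate solutions}\label{sec3}

We treat together the problems before and after the collision:
\begin{itemize}
\item[(A)] $G=\Om$, and the particle satisfies $\cS_0\subset\Om$;
\item[(B)] $G$ is any nonempty bounded open set, and $\cS_0=\emptyset$.
\end{itemize}
In this section $\cF(t)=G\setminus\cS(t)$. Given a continuous motion $X$ and a compact time interval $J$, put
\[
\cD_J=\Big\{v\in\cD(G): D(v)=0\text{ near }\bigcup_{t\in J}\cS(t)\Big\},\qquad \cD_t=\cD_{\{t\}}.
\]
Each $v\in\cD_t$ belongs to $\cD_J$ for some neighbourhood $J$ of $t$.

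\begin{theorem}\label{limit}
In either case, let $u_0\in L^2(\R^3;\R^3)$ and $Q_0\in H^1_0(\cF(0);M)$. There are a rigid motion $X$, Lipschitz in time, and functions
\begin{gather*}
u\in L^\infty(0,T_*;H(G))\cap L^2(0,T_*;V(G)),\qquad H\in L^2((0,T_*)\times G;M),\\
Q\in L^\infty(0,T_*;H^1_0(G;M))\cap H^1(0,T_*;L^{3/2}(G;M)),
\end{gather*}
where $T_*$ is the first time at which $\cS(t)$ meets $\pa G$ (or $T_*=T$ if there is none in $[0,T]$), with the following properties. The initial conditions \eqref{sys:last} hold. For every $t\in[0,T_*]$ we have $Q(t)\in H^1_0(\cF(t))$ and \eqref{energy}. For almost every $t$,
\begin{equation}\label{lim:eqs}
\pa_tQ+B(u,Q)=\Gamma H\ \text{ in }G,\qquad H=\Delta Q-f_b'(Q)\ \text{ in }\cF(t),\qquad \pa_tX=u\circ X\ \text{ in }\cS_0 .
\end{equation}
Finally, for all $0\le s\le t\le T_*$,
\begin{equation}\label{lim:u}
(u(t)-u(s),v)=\int_s^t(\T,\na v)\,d\tau\qquad\text{for all }v\in\cD_{[s,t]}.
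\end{equation}
\end{theorem}

The approximation is built from three objects.
\begin{itemize}
\item \emph{The basis for $Q$.} Let $e_j\in H^1_0(G;M)\cap C^\infty(G;M)$ be an orthonormal basis of $L^2(G;M)$ with $-\Delta e_j=\lambda_je_j$ and $0<\lambda_j\uparrow\infty$. This requires no regularity of $\pa G$. The orthogonal projection $\pi_n$ onto $E_n=\operatorname{span}(e_1,\dots,e_n)$ is a contraction of $L^2$, $H^1_0$ and $H^{-1}$. We set $k_n=\sqrt{\lambda_n}$, so that
\begin{equation}\label{key}
k_n\|q-\pi_nq\|\le\|\na q\|\qquad\text{for all }q\in H^1_0(G;M).
\end{equation}

\item \emph{The basis for $u$.} For each finite (possibly empty) union $U$ of open balls with rational centres and radii, choose a countable $C^1$-dense subset of $\{v\in\cD(G):D(v)=0\text{ in }U\}$. List all the chosen fields as $v_1,v_2,\dots$ and let $V_n=\operatorname{span}(v_1,\dots,v_n)$. Such a set $U$ fits between any compact set and any neighbourhood of it. Hence, whatever the motion and the interval $J$,
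\begin{equation}\label{dense}
\text{the $v_j$ that belong to $\cD_J$ are $C^1$-dense in $\cD_J$.}
\end{equation}

\item \emph{The particle.} Fix $0\le w\in C_c^\infty(\R^3)$ with $\{w>0\}=\inte\cS_0$. For a position $X(y)=h+\mathbb Oy$ in the Euclidean group $SE(3)$, let $R_Xv$ be the rigid field closest to $v$ in $L^2(X(\cS_0))$. If $\rho_1,\dots,\rho_6$ are rigid fields orthonormal in $L^2(\cS_0)$, then
\begin{equation}\label{R}
(R_Xv)\circ X=\sum_{i=1}^6\Big(\int_{\cS_0}(v\circ X)\cdot\mathbb O\rho_i\,dy\Big)\mathbb O\rho_i .
\end{equation}
In case (B), $w=0$ and $R_X=0$.
\end{itemize}

We look for a curve $(u^n,Q^n,X^n)$ in $V_n\times E_n\times SE(3)$. With the abbreviations
\[
w^n=w\circ(X^n)^{-1},\qquad R^n=R_{X^n},\qquad H^n=\Delta Q^n-\pi_n\big(f_b'(Q^n)+k_nw^nQ^n\big)\in E_n,
\]
the equations are
\begin{equation}\label{g:QX}
\pa_tQ^n=\Gamma H^n-\pi_nB(u^n,Q^n),\qquad \pa_tX^n=(R^nu^n)\circ X^n,
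\end{equation}
and, for all $v\in V_n$,
\begin{multline}\label{g:u}
(\pa_tu^n,v)=(u^n\otimes u^n,\na v)-\big((\mu+k_nw^n)D(u^n),D(v)\big)\\
-\big(H^n,B(v,Q^n)\big)-k_n\big(w^nQ^n,(R^nv\cdot\na)Q^n\big).
\end{multline}
Initially $X^n_0=\mathrm{id}$, $Q^n(0)=\pi_nQ_0$, and $u^n(0)$ is the $L^2$ projection of $u_0$ onto $V_n$. Since all fields are defined on $\R^3$, the system makes sense even if the approximate particle crosses $\pa G$.

\begin{proposition}\label{ode}
The system \eqref{g:QX}--\eqref{g:u} has a solution on $[0,T]$. Uniformly in $t$, as $n\to\infty$,
\begin{multline}\label{g:energy}
E(u^n,Q^n)(t)+\frac{k_n}2\int w^n|Q^n|^2(t)\,dx\\
+\int_0^t\!\int\big[(\mu+k_nw^n)|D(u^n)|^2+\Gamma|H^n|^2\big]dx\,ds\le E(u_0,Q_0)+o(1).
\end{multline}
The motions $X^n$ are Lipschitz in time, uniformly in $n$.
\end{proposition}

\begin{proof}
By \eqref{R}, the system is given by a smooth vector field on the manifold $V_n\times E_n\times SE(3)$, so it has a local solution. We have $\pa_tw^n=-R^nu^n\cdot\na w^n$, and rigid fields are divergence free. Therefore
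\begin{align*}
\frac d{dt}\int\Big(\frac12|\na Q^n|^2+f_b(Q^n)&+\frac{k_n}2w^n|Q^n|^2\Big)dx=-(H^n,\pa_tQ^n)+\frac{k_n}2\int\pa_tw^n\,|Q^n|^2dx\\
&=-\Gamma\|H^n\|^2+\big(H^n,B(u^n,Q^n)\big)+k_n\big(w^nQ^n,(R^nu^n\cdot\na)Q^n\big).
\end{align*}
Adding \eqref{g:u} with $v=u^n$ shows that the left side of \eqref{g:energy} is constant in time. At $t=0$ we have $\|u^n(0)\|\le\|u_0\|$ and $\pi_nQ_0\to Q_0$ in $H^1_0$. Moreover $wQ_0=0$, so by \eqref{key}
\[
k_n\int w|\pi_nQ_0|^2dx=k_n\int w|Q_0-\pi_nQ_0|^2dx\le k_n^{-1}\|w\|_\infty\|\na Q_0\|^2\to0 .
\]
This proves \eqref{g:energy}. As $f_b$ is bounded below, $\|u^n\|$ and $\|\na Q^n\|$ are bounded, and so is $\|\pa_tX^n\|_{L^2(\cS_0)}\le\|u^n\|$. In case (A) the $L^2(\cS_0)$ norm is a norm on affine maps, and in case (B) $X^n$ is constant. The Lipschitz bound follows, and the solution stays in a compact set, so it exists on $[0,T]$.
\end{proof}

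\subsection{Convergence of the Galerkin scheme}

\begin{proof}[Proof of Theorem \ref{limit}]
We pass to subsequences without relabelling, and we abbreviate $L^p(0,T;Y)$ to $L^p_tY$.

\step{Step 1: Weak limits.}
By \eqref{g:energy}, $u^n$ is bounded in $L^\infty_tH(G)\cap L^2_tV(G)$, $Q^n$ in $L^\infty_tH^1_0(G)$, and $H^n$ in $L^2_tL^2$. Since $\|B(v,Q)\|_{3/2}\le C\|\na v\|\|\na Q\|$ and $L^{3/2}(G)\subset H^{-1}(G)$, \eqref{g:QX} bounds $\pa_tQ^n$ in $L^2_tH^{-1}(G)$. A sequence bounded in $L^\infty_tH^1_0(G)\cap H^1_tH^{-1}(G)$ is precompact in $C([0,T];L^4)$ by the Aubin--Lions--Simon lemma \cite[Corollary 4]{S}. Thus $(u^n,Q^n,H^n)\to(u,Q,H)$ weakly-$*$ in the spaces above, and
\[
Q^n\to Q\ \text{ in }C([0,T];L^4),\qquad X^n\to X\ \text{ uniformly in time},
\]
where $X$ is Lipschitz. The motion $X$ determines $T_*$, and from now on we work on $[0,T_*]$.

The weights $w^n$ converge uniformly to $w\circ X^{-1}$, which is positive in $\inte\cS(t)$. Since $k_n\to\infty$, \eqref{g:energy} gives $Q(t)=0$ in $\cS(t)$ for every $t$. By \eqref{H10}, $Q(t)\in H^1_0(\cF(t))$.

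\step{Step 2: Equations for $H$ and $Q$.}
Write the definition of $H^n$ as
\begin{equation}\label{resid}
H^n+k_nw^nQ^n=\Delta Q^n-f_b'(Q^n)+r^n,\qquad r^n=(I-\pi_n)\big(f_b'(Q^n)+k_nw^nQ^n\big).
\end{equation}
By \eqref{key} and the embedding $H^1_0\subset L^6$,
\[
\|r^n\|\le\|f_b'(Q^n)\|+\|\na(w^nQ^n)\|\le C .
\]
For $g\in L^2_tL^2(G;M)$ we then have $\int(r^n,g)\,dt=\int(r^n,g-\pi_ng)\,dt\to0$. That is,
\begin{equation}\label{rweak}
r^n\rightharpoonup0\quad\text{in }L^2_tL^2 .
\end{equation}
On any compact subset of $\{(t,x):x\in\cF(t)\}$ we have $w^n=0$ for large $n$. Also $f_b'(Q^n)\to f_b'(Q)$ in $L^\infty_tL^{4/3}$. Hence \eqref{resid} gives $H=\Delta Q-f_b'(Q)$ in $\cF(t)$ for a.e.\ $t$.

Test \eqref{resid} with $Q^n$, which is orthogonal to $r^n$, and drop the nonnegative penalization term. Then test the limit equation with $Q(t)\in H^1_0(\cF(t))$. We obtain
\[
\int_0^{T_*}\|\na Q^n\|^2dt\le-\int_0^{T_*}(H^n+f_b'(Q^n),Q^n)\,dt\longrightarrow-\int_0^{T_*}(H+f_b'(Q),Q)\,dt=\int_0^{T_*}\|\na Q\|^2dt .
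\]
Together with weak convergence, this shows
\begin{equation}\label{Qstrong}
Q^n\to Q\quad\text{strongly in }L^2_tH^1_0(G).
\end{equation}
Consequently $B(u^n,Q^n)\rightharpoonup B(u,Q)$ in $L^2_tL^{3/2}$. Testing \eqref{g:QX} with a fixed $e_j$ and letting $n\to\infty$ gives the first equation of \eqref{lim:eqs}. In particular $\pa_tQ\in L^2_tL^{3/2}$.

\step{Step 3: Strong convergence of the velocity.}
Let $v$ be one of the $v_j$, and suppose $v\in\cD_J$. For large $n$ we have $v\in V_n$, and $D(v)=0$ near $X^n_t(\cS_0)$ for all $t\in J$. Then $w^nD(v)=0$ and $w^nR^nv=w^nv$. Using the identities
\begin{gather*}
\big(H^n,B(v,Q^n)\big)=\big(H^n,(v\cdot\na)Q^n\big)+(Q^nH^n-H^nQ^n,\na v),\\
\big(\Delta Q^n-f_b'(Q^n),(v\cdot\na)Q^n\big)=-(\na Q^n\odot\na Q^n,\na v)
\end{gather*}
and \eqref{resid}, we reduce \eqref{g:u} to
\begin{equation}\label{g:clean}
\frac d{dt}(u^n,v)=(\T^n,\na v)-\big(r^n,(v\cdot\na)Q^n\big)\qquad\text{on }J,
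\end{equation}
where $\T^n$ is the flux $\T$ formed from $(u^n,Q^n,H^n)$. The right side is bounded in $L^2(J)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that
\begin{equation}\label{coeff}
(u^n(t),v_j)\ \text{ converges whenever } v_j\in\cD_t .
\end{equation}
By \eqref{g:energy} we may also assume that $\int w^n|D(u^n)|^2dx\to0$ for a.e.\ $t$.

Fix such a time $t<T_*$. Every weak $L^2$ cluster point of $u^n(t)$ lies in $H(G)$ and is rigid in $\cS(t)$. By \eqref{coeff} and \eqref{dense}, the difference of two cluster points is orthogonal to $\cD_t$. It also lies in the $L^2$ closure of $\cD_t$, by Lemma \ref{approx}(i) in case (A) and by the definition of $H(G)$ in case (B). So the difference is zero, and $u^n(t)$ converges weakly in $L^2(G)$, hence strongly in $H^{-1}(G)$.

By dominated convergence, $u^n$ converges in $L^2_tH^{-1}(G)$, necessarily to $u$. In particular $u(t)$ is rigid in $\cS(t)$ for a.e.\ $t$. The classical inequality $\|z\|^2\le\|z\|_{H^{-1}}\|z\|_{H^1_0}$ now gives
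\begin{equation}\label{ustrong}
u^n\to u\quad\text{strongly in }L^2_tL^2 .
\end{equation}

\step{Step 4: Equations for $u$ and $X$, and the energy.}
We know that $u^n(t)\rightharpoonup u(t)$ for a.e.\ $t$. Set $u(0)=u_0$, and at the remaining exceptional times let $u(t)$ be any weak cluster point of $u^n(t)$. Then the limit in \eqref{coeff} is always $(u(t),v_j)$. Weak lower semicontinuity in \eqref{g:energy}, with $Q^n(t)\to Q(t)$ in $L^4$, gives \eqref{energy} for every $t$.

Integrate \eqref{g:clean} over $J=[s,t]$. By \eqref{Qstrong} and \eqref{ustrong}, $\T^n\rightharpoonup\T$ in $L^1_tL^1$. The integral of the last term tends to zero by \eqref{rweak} and \eqref{Qstrong}. This proves \eqref{lim:u} for the $v_j$ in $\cD_J$, and \eqref{dense} extends it to all of $\cD_J$.

Finally, $u^n\circ X^n\to u\circ X$ in $L^2_tL^2$. So \eqref{R} and \eqref{g:QX} give $\pa_tX=(R_Xu)\circ X$, which equals $u\circ X$ in $\cS_0$ because $u$ is rigid in $\cS(t)$.
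\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Continuation past the collision}
Apply Theorem \ref{limit} in case (A). If $\cS_0$ already touches $\pa\Om$, skip this step and put $T_*=0$. If $T_*<T$, set $X_t=X_{T_*}$ for $t\ge T_*$, and apply case (B) on $[T_*,T]$ with $G=\cF(T_*)$ and data $u(T_*)$, $Q(T_*)$.

We join the two solutions. From now on $\cD_J$ is defined with $G=\Om$. At contact times $\cD_t=\cD(\cF(T_*))$ by Lemma \ref{approx}(iii), and after $T_*$ the fields $u,Q,H$ vanish in the particle. Thus \eqref{energy}, \eqref{lim:eqs} and \eqref{lim:u} hold on all of $[0,T]$, and $u,Q,H$ belong on $(0,T)$ to the spaces of Theorem \ref{limit} with $G=\Om$.

The first equation of \eqref{lim:eqs} gives \eqref{ws:Q} upon integration by parts in time, since $Q\in H^1_tL^{3/2}$ and $\psi\in H^1_tL^3$. The second gives \eqref{ws:H}. The third shows that $u\in L^2(0,T;K(\varphi))$ and that
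\[
\frac d{dt}\int_{\cS_0}\eta(t,X_t(y))\,dy=(\varphi,\pa_t\eta+u\cdot\na\eta),
\]
which yields \eqref{ws:phi}. Since $X$ is Lipschitz, $\varphi(t)$ and $\varphi(s)$ differ only within distance $C|t-s|$ of $\pa\cS(t)$. Hence $\|\varphi(t)-\varphi(s)\|_p^p\le C|t-s|$.

It remains to prove the $H^2$ regularity of $Q$, and to pass from \eqref{lim:u} to \eqref{ws:u}.

\subsection{Regularity of $Q$}
We have $\Delta Q=H+f_b'(Q)\in L^2(0,T;L^2(\cF(t)))$. Lemma \ref{elliptic} therefore gives $Q\in L^2(0,T;H^2(\cF(t)))$.

To handle $H^1$ test fields we also need $Q$ to be bounded for positive times. This is a form of the maximum principle for the co-rotational system (compare \cite{GR}). Choose $m_0>0$ such that $f_b'(A):A\ge\frac c2|A|^4$ for all $A\in M$ with $|A|\ge m_0$, and set
\[
m(t)=m_0+(\Gamma ct)^{-1/2},\qquad q=(|Q|-m)_+,\qquad \Psi=q\,Q/|Q| .
\]
Then $-m'\le\frac{\Gamma c}2m^3$. The map $Q\mapsto\Psi$ is Lipschitz, vanishes near $0$, and is the gradient of the convex function $\frac12(|Q|-m)_+^2$. So $\Psi(t)\in H^1_0(\cF(t))$ and $\na Q:\na\Psi\ge0$. Since $(Q\Sigma-\Sigma Q):Q=0$, we also have $(B(u,Q),\Psi)=\frac12\int u\cdot\na(q^2)\,dx=0$. The chain rule applies because $\pa_tQ\in L^2_tL^{3/2}$ and $\Psi\in L^\infty_tL^6$. By \eqref{lim:eqs},
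\[
\frac12\frac d{dt}\|q\|^2=\Gamma(H,\Psi)-m'\int q\,dx\le\Big(-\frac{\Gamma c}2m^3-m'\Big)\int q\,dx\le0 .
\]
As $\|q\|^2\le m^{-4}\|Q\|_6^6\to0$ when $t\downarrow0$, we conclude that $|Q|\le m(t)$. With Lemma \ref{elliptic}, this shows that $QH$, $HQ$ and $\na Q\odot\na Q$ lie in $L^2((\eps,T)\times\Om)$ for each $\eps>0$.

\subsection{General test functions in the momentum equation}
Let $J=[s,t]\subset(0,T]$ and $\zeta\in H^1(J\times\Om)\cap L^2(J;V(\Om))$. The trace theorem in four dimensions gives $\sup_J\|\zeta\|_3\le C_J\|\zeta\|_{H^1(J\times\Om)}$, and
\[
|(u\otimes u,\na\zeta)|=|((u\cdot\na)u,\zeta)|\le C\|\na u\|^2\|\zeta\|_3 .
\]
The other terms of $\T$ belong to $L^2(J\times\Om)$. Hence $(\T,\na\zeta)\in L^1(J)$, and both sides of
\begin{equation}\label{prod}
(u(t),\zeta(t))-(u(s),\zeta(s))=\int_s^t\big[(u,\pa_t\zeta)+(\T,\na\zeta)\big]d\tau
\end{equation}
are continuous in $\zeta$ for the norm of $H^1(J\times\Om)$. By \eqref{lim:u}, the identity \eqref{prod} holds for finite sums $\sum\theta_i(\tau)z_i$ with $\theta_i\in C^1(J)$ and $z_i\in\cD_J$. Let $Y_J$ be the closure of $\cD_J$ in $V(\Om)$. These sums are dense in $H^1(J;Y_J)$. By reflection and mollification in time, \eqref{prod} therefore holds for all $\zeta\in H^1(J\times\Om)\cap L^2(J;Y_J)$.

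Now let $\zeta$ be as in Definition \ref{def}. If $J\subset(T_*,T]$, then $\zeta\in L^2(J;Y_J)$ by Lemma \ref{approx}(iii), so \eqref{prod} holds. If $J\subset(0,T_*)$, we may subdivide it and assume that Lemma \ref{approx}(ii) applies on $J$. Each approximation $\zeta_\eps$ takes values in $\cD_{J'}$ on every sufficiently short subinterval $J'$. Adding \eqref{prod} over such subintervals and letting $\eps\to0$, we again obtain \eqref{prod} for $\zeta$.

It remains to see that $t\mapsto(u(t),\zeta(t))$ is continuous at each $t_0\in\{0,T_*,T\}$. The norms $\|u(t)\|$ are bounded, $\zeta\in C([0,T];L^2)$, and $(u(\cdot),v)$ is continuous at $t_0$ for $v\in\cD_{t_0}$ by \eqref{lim:u}. So it suffices that $\zeta(t_0)$ lie in the $L^2$ closure of $\cD_{t_0}$. If $t_0=T$, then $\zeta(t_0)=0$. If $t_0=T_*<T$, use Lemma \ref{approx}(iii) and let $t\downarrow T_*$. If $t_0=0<T_*$, then $\zeta(0)\in H(\Om)$ is rigid in $\cS_0$ by continuity, and Lemma \ref{approx}(i) applies.

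Thus \eqref{prod} holds on $[s,T]$ for every $s>0$. Letting $s\downarrow0$ gives \eqref{ws:u}, as described in Remark \ref{rem}. This proves Theorem \ref{main}. \qed

\section{Appendix}

Here $X$ is any rigid motion, Lipschitz in time, with $\cS(t)\subset\overline\Om$, and $\cD_t$ is defined with $G=\Om$. The first lemma uses the classical device of moving supports inward by a Piola transformation.

\begin{lemma}\label{approx}
Fix a time $t_0$.
\begin{itemize}
\item[(i)] If $\cS(t_0)\subset\Om$, then every $z\in H(\Om)$ that is rigid in $\cS(t_0)$ lies in the $L^2$ closure of $\cD_{t_0}$.
\item[(ii)] If $\cS(t_0)\subset\Om$, there are $\gamma>0$ and an interval $I$, a neighbourhood of $t_0$, with the following property. Every $\zeta\in H^1(I\times\Om)\cap L^2(I;K(\varphi))$ is the limit in $H^1(I\times\Om)$ of fields $\zeta_\eps$ such that $\zeta_\eps(t)\in\cD(\Om)$ and $D(\zeta_\eps(t))=0$ within distance $\gamma\eps$ of $\cS(t)$.
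\item[(iii)] If $\cS(t_0)$ meets $\pa\Om$, then $\cD_{t_0}=\cD(\cF(t_0))$ and $K_0(\varphi(t_0))\subset V(\cF(t_0))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be a bounded $C^2$ open set with outer normal $\nu$. Choose $\beta\in C_c^\infty(\R^3;\R^3)$ and $\gamma>0$ with $\beta\cdot\nu>3\gamma$ on $\pa U$. For small $\eps$ the map $\Phi_\eps=\mathrm{id}+\eps\beta$ is a diffeomorphism of $\R^3$. With a mollifier $\chi_{\eps^2}$ of radius $\eps^2$, put
\[
P_\eps z=\chi_{\eps^2}*\big[(\det\na\Phi_\eps)(\na\Phi_\eps)^{-1}\,z\circ\Phi_\eps\big].
\]
These operators are uniformly bounded and converge strongly to the identity, both on $L^2(\R^3)$ and on $H^1(\R^3)$. By the Piola identity they preserve divergence free fields. Taylor's formula for the signed distance to $\pa U$ shows that $\Phi_\eps^{-1}(\overline U)$ lies in $U$, at distance at least $2\gamma\eps$ from $\pa U$. So if $z$ is divergence free in $\R^3$ and vanishes outside $U$, then $P_\eps z\in\cD(U)$, and $P_\eps z$ vanishes within distance $\gamma\eps$ of $\pa U$.

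For (i) and (ii), take $U=\cF(t_0)$. The same $\beta$, $\gamma$ and range of $\eps$ serve for all $\cF(t)$ with $t$ in a small interval $I$ around $t_0$. Shrinking $I$, choose $\theta\in C_c^\infty(\Om)$ equal to $1$ near $\bigcup_{t\in\overline I}\cS(t)$. For a rigid field $\rho=\ell+\omega\times x$ define
\[
L\rho=\tfrac12\operatorname{curl}\big(\theta\,(\ell\times x-|x|^2\omega)\big)\in\cD(\Om),
\]
which equals $\rho$ near that union. If $z\in H(\Om)$ equals $\rho$ in $\cS(t)$, then $z-L\rho$ vanishes outside $\cF(t)$. Hence
\[
z_\eps=L\rho+P_\eps(z-L\rho)
\]
belongs to $\cD(\Om)$, equals $\rho$ within distance $\gamma\eps$ of $\cS(t)$, and tends to $z$ in $L^2$. This proves (i). For (ii), apply the same formula to $z=\zeta(t)$ and $\rho=R_{X_t}\zeta(t)$. The coefficients of $\rho$ lie in $H^1(I)$ by \eqref{R}, because $(t,y)\mapsto\zeta(t,X_t(y))$ belongs to $H^1$. Since $P_\eps$ commutes with $\pa_t$, the convergence holds in $H^1(I\times\Om)$.

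For (iii), let $z\in V(\Om)$ satisfy $D(z)=0$ in $N=\{x\in\R^3:\dist(x,\cS(t_0))<\sigma\}$. The set $N$ is connected, so $z$ equals a rigid field there. It also contains a ball outside $\overline\Om$, where $z=0$. Thus $z=0$ in $N$, which gives the first assertion. Taking $U=\Om$, we get $P_\eps z\in\cD(\cF(t_0))$ for small $\eps$ and $P_\eps z\to z$ in $H^1$, which gives the second.
\end{proof}

The second lemma is an elliptic estimate that does not deteriorate as the particle reaches the wall. Results of this type under exterior ball conditions appear in \cite{A,GL}. We give a direct proof for our geometry, using two classical facts about a bounded $C^2$ open set $U$. First, the solution $q\in H^1_0(U)$ of $-\Delta q=g$ satisfies $\|q\|_{H^2(U)}\le C_U\|g\|$, and it belongs to $C^1(\overline U)$ if $g$ is bounded \cite[Theorems 8.12 and 9.15]{GT}. Second, if $\kappa$ is the sum of the principal curvatures of $\pa U$, then \cite[Theorem 3.1.1.1]{G}
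\begin{equation}\label{grisvard}
\int_U|\na^2q|^2=\int_U|\Delta q|^2-\int_{\pa U}\kappa\,|\pa_\nu q|^2\qquad\text{for all }q\in H^2(U)\cap H^1_0(U).
\end{equation}

\begin{lemma}\label{elliptic}
Let $\cF=\cF(t)$, and let $q\in H^1_0(\cF)$ with $\Delta q\in L^2(\cF)$. Then, with $C$ depending only on $\Om$ and $\cS_0$,
\[
\|\na^2q\|_{L^2(\cF)}\le C\|\Delta q\|_{L^2(\cF)},\qquad \|\na q\|_4^2\le C\|q\|_\infty\|\na^2q\|_{L^2(\cF)} .
\]
\end{lemma}

\begin{proof}
Let $g=-\Delta q$ in $\cF$ and $g=0$ elsewhere. Suppose first that $\cS(t)\subset\Om$, so that $\cF$ is of class $C^2$. By density we may assume that $g$ is bounded. In view of \eqref{grisvard}, it suffices to show $\|\pa_\nu q\|_{L^2(\pa\cF)}\le C\|g\|$.

Fix an open ball $U_0$ containing all points within distance $\operatorname{diam}\Om+1$ of $\cS_0$. Let $U$ be either $\Om$ or $X_t(U_0\setminus\cS_0)$, and let $\bar q\in H^1_0(U)$ solve $-\Delta\bar q=|g|$. Since $\cF\subset U$, the maximum principle gives $|q|\le\bar q$ in $\cF$. Both functions vanish on $\pa\cF\cap\pa U$, so $|\pa_\nu q|\le|\pa_\nu\bar q|$ there. By the trace theorem, $\|\pa_\nu\bar q\|_{L^2(\pa U)}\le C\|g\|$, and the constant is unchanged by rigid motions of $U$. The two choices of $U$ cover $\pa\cF$, which proves the first estimate in this case.

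If there is contact, replace $\Om$ by $\Om_\eps=\{x:\dist(x,\Om)<\eps\}$. For small $\eps$ these domains are uniformly of class $C^2$, so the constants above are uniform. The solutions $q_\eps\in H^1_0(\Om_\eps\setminus\cS(t))$ of $-\Delta q_\eps=g$ are bounded in $H^1(\R^3)$ and satisfy $\|\na^2q_\eps\|_{L^2(\cF)}\le C\|g\|$. Any weak limit lies in $H^1_0(\cF)$ by \eqref{H10} and solves the same equation in $\cF$, so it equals $q$. The first estimate follows.

For the second, let $\theta_k=\min(|\na q|^2,k)$. Then $\theta_k\na q\in H^1(\cF)$ and $|\dv(\theta_k\na q)|\le C\theta_k|\na^2q|$. Since $q\in H^1_0(\cF)$,
\[
\|\theta_k\|^2\le\int_\cF\theta_k|\na q|^2=-\int_\cF q\dv(\theta_k\na q)\le C\|q\|_\infty\|\theta_k\|\,\|\na^2q\|_{L^2(\cF)} .
\]
Divide by $\|\theta_k\|$ and let $k\to\infty$.
\end{proof}

\end{document}
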